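\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bdy}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbf F}
\newcommand{\CC}{\mathcal C}
\newcommand{\MM}{\mathcal M}
\newcommand{\XX}{\mathcal X}
\newcommand{\HH}{\mathrm H}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}

\title{An index equality for surfaces in 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachman showed that a surface $H$ of topological index $n$ can be isotoped to meet an incompressible surface $F$ in $p$ saddles, so that the indices of the components of $H\setminus N(F)$ sum to at most $n-p$. We derive this inequality from an equality that holds in every dimension. If the disk complex of $H$ has non-zero reduced homology in dimension $k-1$, with any coefficients, then $H$ can be isotoped to meet $F$ in $p$ essential saddles, so that the disk complex of $H\setminus N(F)$ has non-zero reduced homology in dimension exactly $k-p-1$. The indices themselves sum to exactly $n-p$ when $H$ is connected and $n\le3$, and whenever the disk complexes of the pieces are spherical. We also prove a partial converse.
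\end{abstract}
\maketitle

\section{Introduction.}

Let $H$ be a properly embedded, orientable surface in a compact, orientable, irreducible 3-manifold $M$. Its {\it disk complex} $\Gamma(H)$ has a vertex for each isotopy class of compressions, and a simplex for each set of classes with disjoint representatives. The following definition is due to Bachman \cite{B}.

\begin{dfn}
$H$ is {\it topologically minimal} if $\Gamma(H)$ is empty or not contractible. Its {\it topological index} $\ind(H)$ is $0$ in the first case, and is the least $n$ with $\pi_{n-1}(\Gamma(H))$ non-trivial in the second.
\end{dfn}

Let $F$ be an incompressible surface, $N(F)$ a thin product neighborhood of it, and $\bdy N(F)$ the frontier of this neighborhood. Write $M^F$ and $H^F$ for the parts of $M$ and $H$ outside $N(F)$. The main result of \cite{B} (Theorems 3.7 and 4.9) says that a surface of index $n$ can be made transverse to $F$ away from $p$ saddles, so that the components $H_i$ of $H^F$ satisfy
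\begin{equation}\label{e:B}
p+\sum_i\ind(H_i)\le n.
\end{equation}
This uses only the first non-trivial homotopy group of $\Gamma(H)$, and it need not account for any of the index. For example, a transverse position with incompressible pieces satisfies \eqref{e:B} for every $n$.

To ask for an equality one has to restrict the saddles. Indeed, putting a small curl in a curve of $H\cap F$ raises $p$ and leaves $\Gamma(H^F)$ unchanged.

\begin{dfn}
$H$ and $F$ are in {\it essential position with $p$ saddles} if they are transverse away from exactly $p$ saddle tangencies, and every loop of $H\cap\bdy N(F)$ is essential on $\bdy N(F)$.
\end{dfn}

These loops are then essential on $H$ too. If $H$ is closed, then $p$ is minus the Euler characteristic of the essential subsurface $H\cap N(F)$.

For a simplicial complex $K$ and an abelian group $A$, put $h_j(K;A)=\widetilde\HH_{j-1}(K;A)$. With this shift, $\ind(H)$ is the least $j$ for which $h_j(\Gamma(H);\Z)\neq0$. Our main result, Theorem \ref{t:Main}, states that for every $k$ and $A$,
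\[
h_k(\Gamma(H);A)\ne0\ \Longrightarrow\ h_{k-p}(\Gamma(H^F);A)\neq0
\text{ in some essential position with $p$ saddles.}
\]
The case $k=n$, $A=\Z$ implies \eqref{e:B}. Theorem \ref{t:Converse} goes in the other direction. It shows that the homology of $\Gamma(H^F)$ survives in $\Gamma(H)$ unless there is a position with saddles, of exactly the right degree, to cancel it.

Section \ref{s:Components} returns to the indices of the components. Equality can be achieved in \eqref{e:B}, with essential saddles, when $H$ is connected and $n\le 3$. For any $n$, equality holds in the position we produce if each $\Gamma(H_i)$ has the homology of a wedge of spheres of one dimension. For $n\ge4$ we do not prove equality in \eqref{e:B} without this hypothesis; what we prove in general is the homological equality.

The theorem says something new even for index 1. Bachman, Schleimer and Sedgwick \cite[Lemma 3.3]{BSS} put a strongly irreducible Heegaard surface into one of three positions with respect to $F$. The first is a transverse position with all pieces incompressible, and we show that it is never needed. To our knowledge the later versions of Bachman's argument, such as those for triangulations \cite{BN} and for spheres in $S^3$ \cite{I}, also give only upper bounds for the number of tangencies plus the local index.

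We use two ideas from \cite{B}. The first is the cubical family of surfaces built from a subcomplex of $\Gamma(H)$. The second is that an inessential loop on $F$ which is essential on $H$ gives a cone point. The loss in \eqref{e:B} comes from cubes whose dimension exceeds the number of their essential saddles, and we remove these cubes algebraically. The obstructions to doing so vanish by Theorem \ref{t:Vanishing}, which improves Harer's bound \cite{Har} by one for complexes of null-homotopic curves.

Throughout, surfaces are compact, orientable and properly embedded. The surface $H$ has no torus component, and no closed component that lies in a ball. (A connected surface in a ball can simply be moved off $F$.) The surface $F$ is incompressible and has no sphere component, so it is $\pi_1$-injective, and $\bdy F$ is transverse to $\bdy H$. None of $M$, $H$, $F$ need be connected. Isotopies of $M$ fix $\bdy M$, and we usually move $F$ instead of $H$.

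\section{Homology of the disk complex}

Let $\gamma(K)$ be the augmented chain complex of $K$, graded so that a simplex with $j$ vertices has degree $j$. Its homology is $h_*(K)$, and $\gamma(K*L)=\gamma(K)\otimes\gamma(L)$. If $K$ is empty then its homology is concentrated in degree $0$. If $K$ is a cone then its homology vanishes.

\begin{lem}\label{l:Index}
$H$ is topologically minimal if and only if some $h_j(\Gamma(H);\Z)$ is non-zero, and its index $n$ is then the least such $j$. If $n\le 2$ then $h_n(\Gamma(H);\Z)$ is free. If $n\le1$ then it is the only non-zero group.
\end{lem}

\begin{proof}
The compressions on one side of $H$ span an empty or contractible complex. This is McCullough's theorem \cite{McC}, in the form used in the proof of \cite[Theorem 4.7]{B}. If both complexes are non-empty, then $\Gamma(H)$ is a double mapping cylinder with contractible ends. It is therefore homotopy equivalent to $S^0$, or to the suspension of a non-empty complex, which is connected and has free fundamental group. Now apply the Hurewicz Theorem.
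\end{proof}

Cutting $M$ along $H$ gives an irreducible manifold. Hence a compression is determined by its boundary and its side, and compressions with disjoint boundaries can be made disjoint. Taking boundaries thus maps $\Gamma(H)$ onto a full subcomplex of the complex of essential loops on $H$, and the preimage of each simplex is a simplex. This map is a homotopy equivalence, and from now on $\Gamma=\Gamma(H)$ denotes its image.

For a subsurface $S\subset H$, let $\In(S)$ be the full subcomplex of $\Gamma$ spanned by the loops that can be isotoped into $S$. Let $\Out(S)$ be spanned by those that can be isotoped off $S$. Every vertex of $\In(S)$ is equal or adjacent to every vertex of $\Out(S)$. Suppose no frontier loop of $S$ is null-homotopic in $M$. Then no vertex of $\Gamma$ is parallel to a frontier loop. So a vertex can be isotoped into at most one of the pieces that the frontier cuts from $H$, and its isotopy class in that piece is unique.

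\begin{lem}\label{l:Outside}
If $H$ and $F$ are in essential position, then $\Gamma(H^F)=\Out(H\cap N(F))$.
\end{lem}

\begin{proof}
An essential loop on $H^F$ is essential on $H$, so a compression for $H^F$ is one for $H$. Conversely, let $D$ be a compression for $H$ with $\bdy D\subset H^F$. Each loop of $D\cap\bdy N(F)$ bounds a disk on $\bdy N(F)$. This disk misses $H$, as the position is essential. Innermost disk exchanges then move $D$ into $M^F$.
\end{proof}

\begin{lem}\label{l:Cover}
Suppose that to each simplex $\tau$ of $K$, including the empty one, there is assigned a contractible subcomplex $B_\tau$ of a cell complex $B$, with $B_{\tau'}\subset B_\tau$ whenever $\tau\subset\tau'$. Let $T\subset C_*(B)\otimes\gamma(K)$ be spanned by the elements $y\otimes\tau$ with $y$ a cell of $B_\tau$. Then the augmentation $\epsilon\colon T\to\gamma(K)$ is an isomorphism on homology with any coefficients.
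\end{lem}

\begin{proof}
Filter both sides by the number of vertices of $\tau$. On the quotients, $\epsilon$ is the sum of the augmentations $C_*(B_\tau)\to\Z$.
\end{proof}

\begin{dfn}
Let $Z$ be a subsurface whose frontier consists of loops and $f$ arcs. Its {\it weight} is $w(Z)=-\chi(Z)+f/2$. We say $Z$ is {\it even} if it has no closed component, each of its boundary circles contains an even number of frontier arcs, and each disk component contains at least two.
\end{dfn}

Weight is additive under cutting along loops and arcs. The weight of a connected even subsurface is a non-negative integer. It is zero only for an annulus with no frontier arcs and for a {\it rectangle}, that is, a disk with two frontier arcs.

\section{Complexes of null-homotopic curves}

Let $R$ be a connected surface with non-empty boundary, and $\rho$ a homomorphism from $\pi_1(R)$ to the fundamental group of an orientable surface. The curve complex $\CC(R)$ is spanned by the essential, non-peripheral loops. Let $\CC_\rho(R)$ be the full subcomplex spanned by those that $\rho$ kills. In this section the coefficients lie in a field $\kk$.

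If $\chi(R)<0$, Harer \cite{Har} proved that $\CC(R)$ is homotopy equivalent to a wedge of spheres. Their dimension is $-\chi(R)-1$ if $R$ has positive genus, and $-\chi(R)-2$ if $R$ is planar. In particular $h_j(\CC(R))=0$ for $j>-\chi(R)$.

\begin{thm}\label{t:Vanishing}
Suppose $\chi(R)<0$.
\begin{enumerate}
\item If $\rho$ is non-trivial, then $h_j(\CC_\rho(R))=0$ for $j\ge-\chi(R)$.
\item If $L$ is a full subcomplex of $\CC_\rho(R)$, then $h_j(L)=0$ for $j>-\chi(R)$. If $\rho$ is non-trivial on some component of $\bdy R$, this also holds for $j=-\chi(R)$.
\end{enumerate}
\end{thm}

The first part uses a complex of reduced cycles, as in Bestvina, Bux and Margalit \cite{BBM} and Hatcher \cite{Hat}. The passage to full subcomplexes is a standard argument about Leray numbers; compare \cite{KM}.

We will apply the second part in the following form. Let $Z$ be connected and even, with $w(Z)\ge1$. Suppose $Z$ has a frontier arc, or a boundary component on which $\rho$ is non-trivial. Then every full subcomplex $L$ of $\CC_\rho(Z)$ satisfies
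\begin{equation}\label{e:Piece}
h_j(L)=0\quad\text{for } j\ge w(Z).
\end{equation}
Indeed, $L$ is empty if $\chi(Z)\ge0$, and $w(Z)\ge-\chi(Z)+1$ if there are frontier arcs.

\begin{proof}
We prove both parts by induction on $3g+b$, where $R$ has genus $g$ and $b$ boundary components.

(1) The image of $\rho$ is a non-trivial free group or closed orientable surface group, so it maps onto $\Z$. Let $\widetilde R$ be the resulting connected infinite cyclic cover, with deck transformation $\delta$. Every vertex of $\CC_\rho(R)$ lifts to it. Let $K$ be a finite subcomplex carrying a given cycle. Represent the vertices of $K$ by loops, disjoint when they are adjacent, and triangulate $R$ so that these loops are subcomplexes.

Let $B$ be the set of functions $u\colon\widetilde R\to\R$ that are linear on simplices, satisfy $u\circ\delta=u+1$, and are constant on the circles and weakly monotone on the lines of $\bdy\widetilde R$. Let $B_\tau$ consist of those that are also constant on each lift of each loop of $\tau$. This set is non-empty, since these loops are disjoint.

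Choose one lift of each vertex of $R$, and regard $u$ as a point of a Euclidean space. Then $B_\tau$ is cut out by inequalities $u(v)-u(v')\le m$ with $m\in\Z$. So it is a convex subcomplex of the triangulation given by the hyperplanes $u(v)\in\Z$ and $u(v)-u(v')\in\Z$. Hence Lemma \ref{l:Cover} applies.

Let $u\in B$, and let $a$ be a number that $u$ takes at no vertex of $\widetilde R$. Discard the compact components of $\{u\ge a\}$, and then add the bounded components of the complement. Call the result $\Lambda(u,a)$. Both it and its complement are connected and unbounded. It shrinks as $a$ increases, and $\Lambda(u,a+1)=\delta\Lambda(u,a)$.

The frontier of $\Lambda(u,a)$ projects to a non-empty embedded 1-manifold $x(u,a)\subset R$. This frontier meets each line of $\bdy\widetilde R$ once, so the arcs of $x(u,a)$ are essential. None of its loops cuts off a compact part of $\widetilde R$, so the loops of $x(u,a)$ are essential and non-peripheral.

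Let $\XX$ be the complex whose vertices are the isotopy classes of these 1-manifolds, and whose simplices are the sets of classes arising from a single $u$. If $u$ is interior to a simplex of $B$, then each vertex $u_i$ of that simplex is given on the vertices of $\widetilde R$ by $\lceil u-a_i\rceil$, for a generic $a_i\in(0,1)$. Linear interpolation between $u_i-\frac12$ and $u-a_i$ shows that $x(u_i,\frac12)$ is isotopic to $x(u,a_i)$. So $u_i\mapsto x(u_i,\frac12)$ is a simplicial map $B\to\XX$.

For a simplex $\sigma$ of $\XX$, let $L_\sigma\subset\CC_\rho(R)$ be spanned by the loops that can be isotoped off $\sigma$. If $u\in B_\tau$ then $x(u,a)$ misses $\tau$. Hence the map $T\to\gamma(K)\to\gamma(\CC_\rho(R))$ factors through the complex $\bigoplus_\sigma\sigma\otimes\gamma(L_\sigma)$. Filtering this by $\dim\sigma$, we see that the following claim proves (1).

\begin{clm}
If $\dim\sigma=q$, then $h_j(L_\sigma)=0$ for $j\ge-\chi(R)-q$.
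\end{clm}

\begin{proof}
Realize $\sigma$ by the $x(u,a_i)$, where $a_0<\dots<a_q<a_{q+1}=a_0+1$. Cutting $R$ along these gives $q+1$ {\it layers}, the closures of $\Lambda(u,a_i)\setminus\Lambda(u,a_{i+1})$. Each component of a layer meets both of its frontiers, because the sets $\Lambda$ and their complements are connected. Each arc of $\bdy\widetilde R$ in a layer joins the two frontiers. So the layers are even.

A layer of weight zero would be a product between its frontiers. This is impossible for $q>0$, as the vertices of $\sigma$ are distinct, and for $q=0$, as $\chi(R)<0$. So at least $q+1$ of the components $Z$ of the layers have positive weight. The total weight is $-\chi(R)$.

If a vertex of $L_\sigma$ is peripheral in some $Z$, then $L_\sigma$ is a cone. Otherwise $\rho$ kills no frontier loop, and $L_\sigma$ is the join of the complexes $\CC_\rho(Z)$. Those with $w(Z)=0$ are empty, and the others satisfy \eqref{e:Piece} by induction. By the K\"unneth formula, $h_j(L_\sigma)=0$ for $j>-\chi(R)-(q+1)$.
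\end{proof}

(2) In the stated range of $j$ we have $h_j(\CC_\rho(R))=0$. This is (1) if $\rho$ is non-trivial, and Harer's theorem otherwise. Let $L$ be a full subcomplex, and let $L'$ be spanned by $L$ and one more vertex $c$. The link of $c$ in $L'$ is a join of full subcomplexes of the $\CC_\rho(Z)$, where $Z$ ranges over the components of $R$ cut along $c$. Each component of $\bdy R$ lies in one of these. By induction the link has no homology in the stated range. The exact sequence of the pair $(L',L)$ then shows that $h_j(L)\to h_j(L')$ is injective. Since a chain involves finitely many vertices, $h_j(L)$ injects into $h_j(\CC_\rho(R))=0$.
\end{proof}

\section{Reduced intersections}

Here we simplify intersections with $H$ in a way that respects inclusions of product regions. An {\it $H$-isotopy} is an isotopy of $M$ that preserves $H$.

\begin{dfn}
A {\it system} is an incompressible surface $\FF$, with no sphere component, that is transverse to $H$. It is {\it good} if each loop of $H\cap\FF$ is either essential on both surfaces or inessential on both. If all the loops are essential, a {\it bigon} is a solid torus whose interior misses $H\cup\FF$, and which is a parallelism between an annulus of $H$ and an annulus of $\FF$. A system is {\it reduced} if all the loops are essential and there is no bigon.
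\end{dfn}

We reduce a good system in two stages. Take a collar $H\times[-1,1]$ in which $\FF$ is vertical. For each loop $c$ of $H\cap\FF$ that bounds a disk $D_c\subset H$, replace $c\times[-a_c,a_c]$ by $D_c\times\{\pm a_c\}$. Here $a_c$ is chosen larger for loops that are further in. Discard all spheres, and call the result $\FF^\flat$. Doing these surgeries from the inside out, and using irreducibility, we see that $\FF^\flat$ is isotopic to $\FF$. It meets $H$ in the arcs and essential loops of $H\cap\FF$.

Next, push $\FF^\flat$ across bigons until there are none left. Call the result $\FF^*$.

\begin{lem}\label{l:Unique}
$\FF^*$ is well defined up to $H$-isotopy. If $\FF_0$ is a union of components of $\FF$, then $\FF_0^*$ is the corresponding union of components of $\FF^*$.
\end{lem}

\begin{proof}
Both statements are clear for the first stage. Consider two distinct bigons. They do not share their annulus on $H$, or else $\FF$ would contain a torus bounding a solid torus. They do not share their annulus on $\FF$, or both of their corner loops, or else $H$ would have a torus component. So they are disjoint, or they meet in one loop and lie in opposite quadrants there.

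In the first case the two moves commute. In the second, a neighborhood of the bigons is $S^1$ times a picture of two arcs crossing three times, and the two moves give $H$-isotopic results. Each move removes two loops, so uniqueness follows from Newman's diamond lemma \cite{N}.

Each move on $\FF$ is a move on $\FF_0$ or leaves $\FF_0$ fixed. So it remains to show that $\FF_0$ is reduced if $\FF$ is. Suppose $P$ is a bigon for $\FF_0$. The other components of $\FF$ meet $P$ in $\pi_1$-injective surfaces bounded by longitudes on $H$. These are annuli parallel into $H\cap\bdy P$. An innermost one, or $P$ itself if there are none, gives a bigon for $\FF$.
\end{proof}

For the rest of this section we assume:
\begin{itemize}
\item[$(*)$] $F$ cannot be isotoped off any closed component of $H$.
\end{itemize}

A {\it product} is a submanifold $N$ isotopic to a neighborhood of $F$, which meets $\bdy M$ in a thin collar of $\bdy F$, and whose frontier $\bdy N$ is transverse to $H$. It is {\it good} if $\bdy N$ is. Reducing $\bdy N$ then carries $N$ to products $N^\flat$ and $N^*$. Write $S$, $S^\flat$ and $S^*$ for the intersections of $H$ with $N$, $N^\flat$ and $N^*$.

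By $(*)$, the subsurfaces $S^\flat$ and $S^*$ contain no component of $H$, and are determined by their co-oriented frontiers. So $S^\flat$ is obtained from $S$ by discarding the components that lie in disks bounded by frontier loops, and capping off the remaining inessential frontier loops. Each bigon move then deletes an annular component of the subsurface, or fills in an annular component of its complement. The cores of these annuli are not null-homotopic in $M$, so they are not vertices of $\Gamma$. Therefore
\begin{equation}\label{e:Grow}
\In(S)\subset\In(S^*),\qquad\Out(S)\subset\Out(S^*),\qquad w(S^*)=w(S^\flat).
\end{equation}

\begin{lem}\label{l:Nested}
Let $N$ be a good product.
\begin{enumerate}
\item $S^*$ is even. If $w(S^*)=0$, then $S^*$ is isotopic to a regular neighborhood of the intersection of $H$ with either side of $N^*$.
\item Suppose $N_0$ is a good product in the interior of $N$, and $N$ is the union of $N_0$ and a collar. Then, up to isotopy, $S_0^*\subset S^*$ and the closure of the difference is even. If $w(S_0^*)=w(S^*)$, then $S_0^*$ and $S^*$ are isotopic.
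\end{enumerate}
\end{lem}

\begin{proof}
Let $W\cong F\times I$ be a region whose frontier is a reduced system. The frontier loops of $H\cap W$ are essential, and each arc of $\bdy H\cap W$ joins the two sides of $W$. So $H\cap W$ is even. If its weight is zero, it consists of rectangles and incompressible annuli. An annulus with both ends on one side of $W$ is boundary parallel \cite[Corollary 3.2]{W}, and an innermost such annulus would give a bigon. So every component joins the two sides.

For (1), take $W=N^*$. For (2), reduce the good system $\bdy N_0\cup\bdy N$. By Lemma \ref{l:Unique} this gives nested copies of $N_0^*$ and $N^*$, and we take $W$ to be each half of the collar between them.
\end{proof}

\begin{lem}\label{l:Inside}
Let $N$ be a good product, and $Z\subset S^*$ an even subsurface with no frontier loop null-homotopic in $M$. Let $L$ be a full subcomplex of $\In(Z)$. If $w(Z)=0$ then $L$ is empty. Otherwise $h_j(L;\kk)=0$ for all $j\ge w(Z)$ and every field $\kk$.
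\end{lem}

\begin{proof}
$L$ is the join of its parts $L_i$ in the components $Z_i$ of $Z$. If $w(Z_i)=0$ then $L_i$ is empty. If a vertex of $L_i$ is peripheral in $Z_i$, then $L$ is a cone. Otherwise, let $\rho$ be induced by $Z_i\subset N^*\cong F\times I$. As $F$ is $\pi_1$-injective, $L_i$ is a full subcomplex of $\CC_\rho(Z_i)$. Either $Z_i$ has a frontier arc, or it is bounded by frontier loops, which $\rho$ does not kill. Now apply \eqref{e:Piece} and the K\"unneth formula.
\end{proof}

\section{The index equality in the complement of a surface}

We can now state the main theorem and its partial converse. In both, $A$ is any abelian group.

\begin{thm}\label{t:Main}
Suppose $h_k(\Gamma(H);A)\neq0$. Then $H$ can be isotoped so that, for some $p\le k$,
\begin{enumerate}
\item $H$ and $F$ are in essential position with $p$ saddles, and
\item $h_{k-p}(\Gamma(H^F);A)\ne0$.
\end{enumerate}
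\end{thm}

\begin{thm}\label{t:Converse}
Suppose $(*)$ holds and $F$ is a reduced system. If the map
\[h_{k-1}(\Gamma(H^F);A)\to h_{k-1}(\Gamma(H);A)\]
is not injective, then the conclusion of Theorem \ref{t:Main} holds with $p\ge1$.
\end{thm}

In particular, suppose that $H^F$ has index $i$ in the setting of Theorem \ref{t:Converse}. Then $H$ is topologically minimal of index at most $i$, unless it has an essential position with $p\geq1$ saddles and $h_{i+1-p}(\Gamma(H^F);\Z)\ne0$.

Both theorems will follow by induction from the next lemma. For a graph $G\subset H$, let $\Out(G)$ denote $\Out$ of a regular neighborhood of $G$. Consider the following statement.
\begin{itemize}
\item[$(\dagger)$] $F$ can be isotoped to an essential position with $p\ge1$ saddles, in which some union $G$ of components of $H\cap F$ contains all the saddles, contains $\bdy H\cap\bdy F$, and satisfies $h_{k-p}(\Out(G);A)\ne0$.
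\end{itemize}

\begin{lem}\label{l:Step}
Assume $(*)$.
\begin{enumerate}
\item If $h_k(\Gamma;A)\neq0$, then either $(\dagger)$ holds, or $F$ can be isotoped to a reduced system with $h_k(\Gamma(H^F);A)\ne0$.
\item Under the hypotheses of Theorem \ref{t:Converse}, $(\dagger)$ holds.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1), make $F$ transverse to $H$, and let $z$ be a cycle representing a non-zero class in $h_k(\Gamma;A)$. In case (2), let $z$ be a cycle in $\Gamma(H^F)$ representing a non-zero element of the kernel. Choose a finite subcomplex $K\subset\Gamma$ that carries $z$ and, in case (2), a chain bounded by $z$.

We begin with a version of the family in \cite[Theorem 3.2]{B}. Represent the vertices of $K$ by loops $c_i$ in minimal position with each other. These bound compressions $D_i$ that are disjoint whenever their boundaries are. For instance, give $M$ cut along $H$ a metric with convex boundary; least area disks are then embedded, and are disjoint if their boundaries are \cite{MY}. Choose ball neighborhoods $U_i$ of the $D_i$ with the same disjointness.

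There is an isotopy supported in $U_i$ that moves $F$ off $c_i$: reverse one that shrinks $D_i$ to a small disk missing $F$. We take it to be generic, so the moving surface is transverse to $H$ except at finitely many times, when it has one center or saddle tangency. In case (2) we choose those $c_i$ that lie in $\Gamma(H^F)$ to be disjoint from $F$, and take their isotopies to be constant.

Let $P_i$ be a path with an edge for each critical time of the $i$th isotopy, and a vertex for each interval of regular times. Call its first and last vertices $o_i$ and $e_i$. For a simplex $\tau$ of $K$, put
\[
B_\tau=\bigcup_{\sigma\supset\tau}\ \prod_{i\in\tau}\{e_i\}\times\prod_{i\in\sigma\setminus\tau}P_i\times\prod_{i\notin\sigma}\{o_i\},
\]
where $\sigma$ ranges over simplices of $K$, and let $B=B_\emptyset$. These are finite cube complexes. They are contractible, as one sees by shrinking each $P_i$ to $o_i$. So Lemma \ref{l:Cover} applies.

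The isotopies belonging to a simplex have disjoint supports. So each cube $y$ of $B$ determines a surface $F_y$, up to $H$-isotopy, with exactly $\dim y$ tangencies. Let $N_y$ be a thin product neighborhood of $F_y$, and let $S_y=H\cap N_y$. If $y\subset B_\tau$ then $\tau\subset\Out(S_y)$. If $x$ is a proper face of $y$, then $F_x$ is a small perturbation of $F_y$. We may thus assume that $N_y$ is the union of $N_x$ and a collar.

Call $y$ {\it good} if $N_y$ is good, and {\it bad} otherwise. If $y$ is bad, some loop of $H\cap\bdy N_y$ is essential on $H$ and inessential on $\bdy N_y$. Let $c_y$ be such a loop that is innermost on $\bdy N_y$. The interior of the disk it bounds there meets $H$ only in inessential loops, so disk exchanges turn this disk into a compression. Thus $c_y$ is a vertex of both $\In(S_y)$ and $\Out(S_y)$. We call it the {\it apex} of $y$.

If $y$ is good, put $w(y)=w(S_y^*)$.

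\begin{clm}\label{c:Tight}
If $y$ is good then $w(y)\le\dim y$. If equality holds, then $S_y^\flat=H\cap N(F)$ for some essential position with $w(y)$ saddles.
\end{clm}

\begin{proof}
$S_y$ is a regular neighborhood of $H\cap F_y$. The components that come from centers are discarded in forming $S_y^\flat$. The weight of any other component is the number of saddles in it, and each cap lowers the weight by one. With \eqref{e:Grow}, this gives the inequality.

If equality holds, there are no centers and no caps, and the discarded components are neighborhoods of simple loops of $H\cap F_y$. These loops bound disks on both surfaces. As $y$ is good and there are no caps, these disks contain only discarded components. Surgering $F_y$ along the loops removes them and leaves the rest of $H\cap F_y$ unchanged.
\end{proof}

Call a good cube {\it tight} if $w(y)=\dim y$. Consider the equivalence relation on good cubes generated by setting $x\sim y$ when $x$ is a face of $y$ and $w(x)=w(y)$. Its classes will be called {\it types}. By Lemma \ref{l:Nested}, a type $t$ has a well-defined weight $w(t)$, and a subsurface $S_t=S_y^*$ that is well defined up to isotopy.

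The face relation between good cubes generates a partial order on types. If $s<t$ then $w(s)<w(t)$, and we may assume $S_s\subset S_t$ with even difference. Adjoin a least type $\emptyset$, with $S_\emptyset=\emptyset$ and $w(\emptyset)=-1$.

Next we build a chain complex whose generators of type $t$ all have degree exactly $w(t)$. Let $E$ be the exterior algebra over $\Z$ on the vertices of $\Gamma$, with the derivation given by $\bdy c=1$. For each subcomplex $L\subset\Gamma$, we regard $\gamma(L)$ as a subcomplex of $E$. We will define finite sets $X_t$ of generators of degree $w(t)$, and work in the free right $E$-module on them, with
\[\bdy(g\tau)=(\bdy g)\tau+(-1)^{\deg g}g\,\bdy\tau.\]
Let $X_\emptyset=\{\omega\}$, with $\bdy\omega=0$. For $t\neq\emptyset$, let $I_t$ be the finite full subcomplex of $\In(S_t)$ spanned by the apexes that lie in it, and put
\[
\MM_{<t}=\bigoplus_{s<t}\ \bigoplus_{g\in X_s}g\cdot\gamma\bigl(I_t\cap\Out(S_s)\bigr),\qquad
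\MM_t=\MM_{<t}\oplus\Z X_t.
\]

\begin{clm}\label{c:Generators}
The sets $X_t$, and boundaries $\bdy g\in\MM_{<t}$ for $g\in X_t$, can be chosen so that, for $t\ne\emptyset$:
\begin{enumerate}
\item $\HH_d(\MM_t)=0$ for $d\ge w(t)$;
\item if $t$ contains a tight cube, then $\HH_{w(t)-1}(\MM_t)=0$;
\item if $t$ contains no tight cube, then $X_t$ is empty.
\end{enumerate}
\end{clm}

\begin{proof}
Assume the choices have been made for all $s<t$. First, $\MM_{<t}$ is a chain complex. To see this, let $g\in X_s$ and $\tau\subset I_t\cap\Out(S_s)$. Then $\bdy g$ is a combination of terms $g'\tau'$, with $g'\in X_{s'}$ for some $s'<s$ and $\tau'\subset I_s\cap\Out(S_{s'})$. Since $\tau'$ is inside $S_s$ and $\tau$ is outside it, $\tau'\cup\tau$ is a simplex of $I_t\cap\Out(S_{s'})$.

Filter $\MM_{<t}$ by $w(s)$. The quotients are sums of the complexes $\gamma(I_t\cap\Out(S_s))$, shifted up by $w(s)$. Here $I_t\cap\Out(S_s)$ is a full subcomplex of $\In(Z)$, where $Z$ is the closure of $S_t\setminus S_s$.

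If $s\ne\emptyset$, then $w(Z)=w(t)-w(s)\geq1$. By Lemma \ref{l:Inside}, over any field the shifted complex has homology only in degrees at most $w(t)-1$. If $s=\emptyset$, the same lemma gives the bound $\max\{0,w(t)-1\}-1$, which is again at most $w(t)-1$.

So $\MM_{<t}$ has no homology in degrees $d\ge w(t)$, over any field. It is a finitely generated free complex. By the universal coefficient theorem, $\HH_d(\MM_{<t})=0$ for $d\ge w(t)$, and $\HH_{w(t)-1}(\MM_{<t})$ is free. If $t$ contains a tight cube, choose $X_t$ so that the cycles $\bdy g$ represent a basis of this free group. Otherwise let $X_t$ be empty.
\end{proof}

For any cube $y$, consider the types of the good faces of $y$, counting $y$ as a face of itself. Let $I(y)$ be the set of apexes that lie in $\In(S_y)$, or in $\In(S_t)$ for one of these types $t$. Let $\MM(y)$ be spanned by the terms $g\tau$ such that $g\in X_s$, where $s=\emptyset$ or $s$ is at most one of these types, and $\tau$ is a simplex of $\Out(S_s)$ with vertices in $I(y)$. We record three properties.
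\begin{enumerate}
\item[(a)] If $x$ is a face of $y$, then $\MM(x)\subset\MM(y)$.
\item[(b)] If $y$ is good and has type $t$, then $\MM(y)=\MM_t$.
\item[(c)] Each vertex of $\Out(S_y)$ lies in $\Out(S_s)$ for all the types $s$ that occur in $\MM(y)$, and is equal or adjacent to every element of $I(y)$.
\end{enumerate}
The first is clear. The second holds by \eqref{e:Grow}, and because $I_t\cap\Out(S_t)$ is empty. For the third, if $x$ is a good face of type $t$ and $s\le t$, then
\[\Out(S_y)\subset\Out(S_x)\subset\Out(S_t)\subset\Out(S_s).\]

\begin{clm}
There is a chain map $\phi$, defined on the augmented cellular chain complex of $B$, that takes the empty cell to $\omega$ and each cube $y$ into $\MM(y)$.
\end{clm}

\begin{proof}
We induct on $d=\dim y$. By (a), $\phi(\bdy y)$ is a cycle of degree $d-1$ in $\MM(y)$.

If $y$ is bad, put $\phi(y)=(-1)^{d-1}\phi(\bdy y)\,c_y$. Its boundary is $\phi(\bdy y)$, and it lies in $\MM(y)$ by (c).

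If $y$ is good and has type $t$, then $d-1\ge w(t)-1$ by Claim \ref{c:Tight}, with equality only if $y$ is tight. By (b) and Claim \ref{c:Generators}, $\phi(\bdy y)$ bounds a chain in $\MM_t$. Take this chain to be $\phi(y)$.
\end{proof}

Now put
\[
\MM=\bigoplus_s\ \bigoplus_{g\in X_s}g\cdot\gamma(\Out(S_s)),\qquad
\overline\MM=\MM/\omega\,\gamma(\Gamma).
\]
These are chain complexes, for the same reason as $\MM_{<t}$. Let $T^+$ be the complex $T$ of Lemma \ref{l:Cover}, together with the terms $y\otimes\tau$ in which $y$ is the empty cell. This is the mapping cone of $\epsilon$, so it is acyclic. By (c), the formula $\Phi(y\otimes\tau)=\phi(y)\tau$ defines a chain map $T^+\to\MM$. It extends the inclusion of $\omega\,\gamma(K)$ in $\omega\,\gamma(\Gamma)$. From here on we take coefficients in $A$.

\begin{clm}\label{c:Type}
Some type $t$ that contains a tight cube satisfies $h_{k-w(t)}(\Out(S_t))\neq0$. In case (2) we may take $w(t)\ge1$.
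\end{clm}

\begin{proof}
Filter $\overline\MM$ by weight. The quotients are sums of the complexes $\gamma(\Out(S_t))$, shifted up by $w(t)$, for types $t$ that contain tight cubes. Let $\overline\MM_0$ be the subcomplex of weight zero. It suffices to show that $\HH_k(\overline\MM)\neq0$ in case (1), and that $\HH_k(\overline\MM/\overline\MM_0)\neq0$ in case (2).

In case (1), the cycle $\omega z$ has degree $k-1$ and does not bound in $\omega\,\gamma(\Gamma)$. It bounds in $\MM$, because $T^+$ is acyclic. So $\HH_k(\overline\MM)\ne0$.

In case (2), let $o$ be the vertex of $B$ with coordinates $o_i$, and let $t$ be its type. Since $F$ is reduced, $w(t)=0$ and $\Out(S_t)=\Gamma(H^F)$. Then $\MM_{<t}=\Z\omega$, so $X_t$ has a single element $g$, and $\phi(o)=\pm g$.

Our choice of isotopies puts $o$ in $B_\tau$ for each simplex $\tau$ of $K\cap\Gamma(H^F)$. So $o\otimes z$ is a cycle in $T$. It bounds there, by Lemma \ref{l:Cover}, since $z$ bounds in $K$. Applying $\Phi$, we find that $gz$ bounds in $\overline\MM$. But $g\cdot\gamma(\Gamma(H^F))$ is a direct summand of the complex $\overline\MM_0$, so $gz$ does not bound in $\overline\MM_0$. Hence $\HH_k(\overline\MM/\overline\MM_0)\neq0$.
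\end{proof}

Let $t$ be given by Claim \ref{c:Type}, and let $y$ be a tight cube of type $t$. If $w(t)=0$, then one side of $N_y^*$ is a reduced system isotopic to $F$. By Lemmas \ref{l:Nested} and \ref{l:Outside}, in this position $\Gamma(H^F)=\Out(S_t)$. This is the second alternative in (1).

If $p=w(t)\ge1$, put $F$ in the essential position given by Claim \ref{c:Tight}. The subsurface $S_t$ is obtained from $S_y^\flat$ by deleting and filling in annuli whose cores are not vertices of $\Gamma$. Let $G$ be the union of the components of $H\cap F$ that lie in $S_t$. Only simple loops are omitted. Moreover, $S_t$ is the union of a neighborhood of $G$ and some of these annuli. So $\Out(G)=\Out(S_t)$, and $(\dagger)$ holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Main}]
We prove the theorem for all $k$ and $A$ by induction on a lexicographically ordered triple. Its entries are the number of closed components of $H$, the number $|\bdy H\cap\bdy F|$, and the sum of $\max\{0,-\chi\}$ over the components of $H$.

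Suppose first that $(*)$ fails, and isotope $F$ off a closed component $H_0$. Let $M'$ be $M$ cut along $H_0$, and let $H'=H\setminus H_0$. Since $H_0$ does not lie in a ball, $M'$ is irreducible. We have $\Gamma(H)=\Gamma_0*\Gamma(H')$, where $\Gamma_0$ is the part of $\Gamma(H)$ on $H_0$. A complex of abelian groups is quasi-isomorphic to its homology, so for any complex $L$,
\[h_m(\Gamma_0*L;A)\cong\bigoplus_i h_{m-i}\bigl(L;h_i(\Gamma_0;A)\bigr).\]
Choose $i$ so that the $i$th summand is non-zero for $L=\Gamma(H')$ and $m=k$. Apply the inductive hypothesis in $M'$, in degree $k-i$ and with coefficients $h_i(\Gamma_0;A)$. The same formula, with $m=k-p$, and Lemma \ref{l:Outside} then give the theorem for $H$.

Now assume $(*)$. By Lemma \ref{l:Step} we may assume $(\dagger)$. Remove from $M$ a thin regular neighborhood of $G$, and let $M'$, $H'$ and $F'$ be what remains of $M$, $H$ and $F$.

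Each component of $G$ meets $\bdy M$ or carries a loop that is not null-homotopic in $M$. So none lies in a ball in the interior of $M$, or in a disk in the interior of $F$. It follows that $M'$ is irreducible, and that a loop essential on $F'$ is essential on $F$. In particular $F'$ is incompressible. A compression for $H$ whose boundary misses $G$ is disjoint from $G$, so $\Gamma(H')=\Out(G)$.

The triple has decreased. No closed component has been created, and $\bdy H'\cap\bdy F'=\emptyset$. If $\bdy H\cap\bdy F$ was already empty, then no disk component has been created either, and $\chi(H')=\chi(H)+p$.

By induction, we can isotope $F'$ in $M'$ to an essential position with $p'$ saddles, so that
\[h_{k-p-p'}\bigl(\Gamma((H')^{F'});A\bigr)\neq0.\]
This isotopy fixes $\bdy M'$, so it extends to $M$. Afterwards $H\cap F=G\cup(H'\cap F')$, and $H$ and $F$ are in essential position with $p+p'$ saddles. By Lemma \ref{l:Outside}, both $\Gamma(H^F)$ and $\Gamma((H')^{F'})$ are equal to $\Out(H\cap F)$.
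\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Converse}]
Lemma \ref{l:Step} gives $(\dagger)$. We have just seen that $(\dagger)$ leads to the required position, with $p+p'\ge1$ saddles.
\end{proof}

\section{Components and low index surfaces}\label{s:Components}

We now pass from $H^F$ to its components $H_1,\dots,H_r$, each regarded as a surface in $M^F$ on its own. The following is a version of \cite[Lemma 4.6]{B}.

\begin{lem}\label{l:Join}
If $H^F$ is topologically minimal, then $\Gamma(H^F)=\Gamma(H_1)*\dots*\Gamma(H_r)$.
\end{lem}

\begin{proof}
$\Gamma(H^F)$ is the join of complexes $\Gamma_i\subset\Gamma(H_i)$, given by the compressions that miss the other components. Let $D$ be any compression for $H_i$. In $M^F$ cut along $H_i$, the disk complex of $H^F\setminus H_i$ is the join of the $\Gamma_j$ with $j\ne i$. This join has non-zero homology, since $\Gamma(H^F)$ does. Apply Theorem \ref{t:Main} in this manifold, with $D$ as the incompressible surface. In an essential position the two surfaces are disjoint, because $D$ has no essential loops and their boundaries are disjoint. So $\bdy D\in\Gamma_i$.
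\end{proof}

Call a complex {\it spherical} if its groups $h_j(\,\cdot\,;\Z)$ are free and vanish for all but one $j$. For example, the disk complex of a surface of index $0$ or $1$ is spherical. So is that of a Heegaard surface of genus at least two in $S^3$ \cite{CT}.

\begin{cor}\label{c:Components}
\leavevmode
\begin{enumerate}
\item Let $\kk$ be a field, and suppose $h_k(\Gamma(H);\kk)\ne0$. Then there is an essential position with $p$ saddles, and there are integers $j_i$ with $h_{j_i}(\Gamma(H_i);\kk)\neq0$, such that
\[p+j_1+\dots+j_r=k.\]
\item Suppose $H$ has index $n$. In the position given by Theorem \ref{t:Main} for $k=n$ and $A=\Z$, each $H_i$ is topologically minimal and \eqref{e:B} holds. If each $\Gamma(H_i)$ is spherical, then \eqref{e:B} is an equality.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Theorem \ref{t:Main} with Lemmas \ref{l:Index} and \ref{l:Join} and the K\"unneth formula. For (2), the join has no homology in degrees below $\sum\ind(H_i)$. If its factors are spherical, it has homology only in that degree.
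\end{proof}

In low index no hypothesis on the pieces is needed.

\begin{cor}\label{c:Low}
If $H$ is connected and has index $n\le3$, then there is an essential position with $p$ saddles in which
\[p+\sum_i\ind(H_i)=n.\]
\end{cor}

\begin{proof}
We first arrange that $\ind(H^F)=n-p$. If $F$ can be isotoped off $H$, this follows from Lemma \ref{l:Outside}. So assume $(*)$. By Lemma \ref{l:Index}, a surface whose disk complex has $h_j\neq0$ for some $j\le2$ has index exactly $j$. Hence any position given by Theorem \ref{t:Main}, with $k=n$ and $A=\Z$, will do unless $n=3$ and $p=0$.

Let $n=3$. If $(\dagger)$ holds with $k=3$, then it leads to such a position with $p\ge1$. Otherwise, by Lemma \ref{l:Step}, we may assume that $F$ is reduced and $h_3(\Gamma(H^F);\Z)\neq0$. By Lemma \ref{l:Index}, the index of $H^F$ is $2$ or $3$. If it is $3$ we are done. If it is $2$, then the non-zero group $h_2(\Gamma(H^F);\Z)$ maps to $h_2(\Gamma(H);\Z)=0$. Theorem \ref{t:Converse}, with $k=3$, then gives a position with $p\ge1$.

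Finally, $\sum\ind(H_i)\le\ind(H^F)\le3$, so at most one $H_i$ has index greater than $2$. By Lemma \ref{l:Index}, the lowest non-zero homology groups of the other $\Gamma(H_i)$ are free. So the tensor product of all the lowest groups is non-zero, and $\sum\ind(H_i)=\ind(H^F)$.
\end{proof}

For $n=1$ this leaves two possibilities. Either there is no saddle and exactly one piece has index 1, or there is one essential saddle and all the pieces are incompressible. These are the second and third conclusions of \cite[Lemma 3.3]{BSS}.

An equality, unlike an inequality, also carries information about parity.

\begin{cor}
Suppose $F$ is a union of tori, and $H$ is separating and has index $n$. Then the number of saddles in any essential position is even. If $n$ is odd, there is an essential position in which $H^F$ is both topologically minimal and compressible. If $n=1$, there is a transverse essential position in which one component of $H^F$ has index 1 and the others are incompressible.
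\end{cor}

\begin{proof}
Let $V$ be one side of $H$. In an essential position, each side of $N(F)$ meets $V$ in annuli and tori, which have Euler characteristic zero. As a copy of $F$ moves from one side of $N(F)$ to the other, each saddle changes the Euler characteristic of its intersection with $V$ by $\pm1$. So $p$ is even.

If $n$ is odd, the position given by Theorem \ref{t:Main} has $n-p\ge1$, so $\Gamma(H^F)$ is non-empty. If $n=1$, then $p=0$ and $\Gamma(H^F)$ is disconnected. Now apply Lemma \ref{l:Join}.
\end{proof}

For a strongly irreducible Heegaard surface and a torus, \cite[Remarks 3.4]{BSS} gives a transverse position with at most one strongly irreducible piece. The corollary gives one with exactly one.

\section{Questions}

We close with two problems that our methods leave open.

\begin{quest}
Does Corollary \ref{c:Low} hold for $n\ge4$?
\end{quest}

By Corollary \ref{c:Components}, a counterexample must involve a piece whose disk complex is not spherical. That complex would have to carry the class found by Theorem \ref{t:Main} in a degree other than the one that its index predicts.

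\begin{quest}
Is there a spectral sequence converging to $h_*(\Gamma(H))$ whose $p$th column is a sum of copies of the groups $h_*(\Gamma(H^F))$, taken over essential positions with $p$ saddles?
\end{quest}

Theorems \ref{t:Main} and \ref{t:Converse} are what such a sequence would predict. The complex $\overline\MM$ has this form, but it is built from a single finite family of positions, and we have not shown that all of its homology comes from $\Gamma(H)$.

\begin{thebibliography}{BBM10}

\bibitem[Bac10]{B}
D.~Bachman.
\newblock Topological Index Theory for surfaces in 3-manifolds.
\newblock {\em Geom. Topol.}, 14:585--609, 2010. arXiv:0901.0208.

\bibitem[Bac12]{BN}
D.~Bachman.
\newblock Normalizing topologically minimal surfaces I: Global to local index.
\newblock arXiv:1210.4573.

\bibitem[BSS06]{BSS}
D.~Bachman, S.~Schleimer, and E.~Sedgwick.
\newblock Sweepouts of amalgamated 3-manifolds.
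\newblock {\em Algebr. Geom. Topol.}, 6:171--194, 2006.

\bibitem[BBM10]{BBM}
M.~Bestvina, K.-U. Bux, and D.~Margalit.
\newblock The dimension of the Torelli group.
\newblock {\em J. Amer. Math. Soc.}, 23:61--105, 2010.

\bibitem[CT19]{CT}
M.~Campisi and L.~Torres.
\newblock The disk complex and topologically minimal surfaces in the 3-sphere.
\newblock arXiv:1912.03329.

\bibitem[Har86]{Har}
J.~L. Harer.
\newblock The virtual cohomological dimension of the mapping class group of an orientable surface.
\newblock {\em Invent. Math.}, 84:157--176, 1986.

\bibitem[Hat08]{Hat}
A.~Hatcher.
\newblock The cyclic cycle complex of a surface.
\newblock arXiv:0806.0326.

\bibitem[Igu26]{I}
D.~Iguchi.
\newblock A proof of Powell's conjecture on the Goeritz group of $S^3$.
\newblock arXiv:2605.21905.

\bibitem[KM06]{KM}
G.~Kalai and R.~Meshulam.
\newblock Intersections of Leray complexes and regularity of monomial ideals.
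\newblock {\em J. Combin. Theory Ser. A}, 113:1586--1592, 2006.

\bibitem[McC91]{McC}
D.~McCullough.
\newblock Virtually geometrically finite mapping class groups of 3-manifolds.
\newblock {\em J. Differential Geom.}, 33:1--65, 1991.

\bibitem[MY82]{MY}
W.~H. Meeks~III and S.-T. Yau.
\newblock The classical Plateau problem and the topology of three-dimensional manifolds.
\newblock {\em Topology}, 21:409--442, 1982.

\bibitem[New42]{N}
M.~H.~A. Newman.
\newblock On theories with a combinatorial definition of ``equivalence''.
\newblock {\em Ann. of Math.}, 43:223--243, 1942.

\bibitem[Wal68]{W}
F.~Waldhausen.
\newblock On irreducible 3-manifolds which are sufficiently large.
\newblock {\em Ann. of Math.}, 87:56--88, 1968.

\end{thebibliography}

\end{document}
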